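\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\inv{^{-1}}

\begin{document}

\title{Statistics of Stallings graphs by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassino, Martino, Nicaud, Ventura and Weil proved that a subgroup of the
free group of rank $r\ge2$, given by a random Stallings graph with $n$
vertices, is pure or malnormal with probability $\O(n^{-r/2})$, and that
its normal closure is generically the whole group. Their proofs rest on
saddlepoint asymptotics. We derive both theorems from one inequality,
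which has a short counting proof: the number of points on the cycles of a
random partial injection of an $n$-element set takes no value with
probability greater than $1/\sqrt n$. No generating series or asymptotic
enumeration is needed.

An edge count shows moreover that malnormality is super-exponentially
negligible. This answers one half of a question of the same authors.
\end{abstract}

\section{Introduction}

Since Gromov's work on hyperbolic groups \cite{Gromov}, random groups and
random subgroups have mostly been produced by drawing a few long words.
In this \emph{word-based} distribution, a subgroup of the free group $F_r$
is generically malnormal, and hence pure (Jitsukawa \cite{Jitsukawa}).
Bassino, Nicaud and Weil \cite{BNW} proposed to draw instead a Stallings
graph with $n$ vertices, which defines the \emph{graph-based} distribution.

Bassino, Martino, Nicaud, Ventura and Weil \cite{BMNVW} discovered that
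this change of model reverses the picture. In the graph-based
distribution, purity and malnormality have probability $\O(n^{-r/2})$,
and the group presented by a random subgroup is generically trivial. They
also showed that the probability of containing no conjugate of a generator
tends to $e^{-r}$. See \cite{survey,DV} for surveys.

Their arguments compare the coefficients of four generating series, each
estimated by Hayman's saddlepoint theorem. They also use the fact that a
tuple of random partial injections is almost always a Stallings graph,
which is proved in \cite{BNW} with Bender's theorem and the saddlepoint
method.

The aim of this paper is to prove these results without that machinery.
We keep the reduction to partial injections used in \cite{BMNVW}, and we
write a partial injection as a list in which the cycles come first and the
start of each other orbit is marked. On average there are at most $\sqrt n$
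marks, in uniformly random positions. So the cycles stop at any given
position with probability at most $1/\sqrt n$ (Section~\ref{sec:graph}).
The bound on purity then comes down to $\sum 1/m!=e$
(Section~\ref{sec:pure}). The limit $e^{-r}$ follows from the count of
derangements (Section~\ref{sec:intermediate}). Generic triviality follows
in the same way (Section~\ref{sec:presented}), with the error term
$\O(n^{-1/6})$ of \cite{BMNVW} improved to $\O(n^{-1/4})$. We also give a
short proof of the result needed from \cite{BNW}, so that only the basic
theory of Stallings graphs is assumed.

For malnormality there is an even more direct argument
(Section~\ref{sec:malnormal}): the Stallings graph of a malnormal subgroup
has too few edges. The resulting bound decays faster than any exponential.
This settles the malnormal case of the question in
\cite[Remark~4.10]{BMNVW}. We do not settle the case of purity.

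Several ingredients are known. Ganyushkin and Mazorchuk \cite{GM} showed
that a proportion $k/n$ of the partial injections with $k$ non-cyclic
orbits have no cycle, and their bijections also read a list as a
permutation. Diaconis and Lindroth \cite{DL} recently studied random
partial injections in detail, transferring limit theorems from the
symmetric group by conditioning. The moment identity behind
Lemma~\ref{key}\,(1) appears in the proof of their Proposition~3.1. Their
Poisson limit for short cycles \cite[Theorem~1.3]{DL} yields the
one-letter forms of the three results of \cite{BMNVW} above, without the
rates. Our contributions are the use of a uniform pointwise bound in
place of all the asymptotic estimates, and the edge count for malnormal
subgroups. Other borrowed arguments are credited where they occur.

\section{Preliminaries}

We fix an alphabet $A$ with $r\ge2$ letters. The free group on $A$ is
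written $F_r$, and $[n]=\{1,\dots,n\}$. Implied constants may depend on $r$.

\subsection{Subgroups and their graphs}

An \emph{$A$-graph} is a tuple $(f_a)_{a\in A}$ of partial injections of a
set of vertices, drawn with an $a$-labeled edge from $x$ to $f_a(x)$.
Read backwards, this edge has label $a\inv$. An $A$-graph with a base
vertex is \emph{admissible} if it is finite and connected and every other
vertex has degree at least~2, loops counting twice.

The Schreier graph of a subgroup $H\le F_r$ is the $A$-graph on the cosets
$Hg$ defined by $f_a(Hg)=Hga$, with base vertex $H$. The \emph{Stallings
graph} $\Gamma(H)$ consists of the base vertex and the closed paths at it
whose labels are reduced. The rest of the Schreier graph is made of trees
hanging from $\Gamma(H)$. The map $H\mapsto\Gamma(H)$ is a bijection from
finitely generated subgroups to isomorphism classes of admissible graphs
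\cite{Stallings,KM}. The \emph{size} of $H$ is the number of vertices of
$\Gamma(H)$.

A closed path with a cyclically reduced label cannot enter a hanging tree.
This gives the only dictionary we need.

\begin{fact}\label{dictionary}
Let $g\in F_r$ and let $u\ne1$ be cyclically reduced. Then $gug\inv\in H$
if and only if $Hg$ is a vertex of $\Gamma(H)$ at which $u$ labels a closed
path of $\Gamma(H)$.
\end{fact}

\subsection{Generic and negligible properties}

A \emph{random subgroup of size $n$} is chosen uniformly among the finitely
many subgroups of that size. A property is \emph{generic} if its probability
tends to~1 as $n$ grows, and \emph{negligible} if it tends to~0. One may also
sample among the subgroups of size at most $n$, see Remark~\ref{balls}.

\section{The graph-based distribution}\label{sec:graph}

\subsection{Random partial injections}

The orbits of a partial injection of $[n]$ are \emph{cycles} and
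\emph{sequences}, that is, directed paths, possibly reduced to one point.
Together the cycles form its \emph{permutation part}. Let $f$ be chosen
uniformly among the $I_n$ partial injections of $[n]$. Let $K$ be its
number of sequences and $M$ the number of points on its cycles.

\begin{lemma}\label{key}
For every $n\ge1$:
\begin{itemize}
\item[(1)] $\E K^2\le n$, and hence $\E K\le\sqrt n$;
\item[(2)] $\P(M=m)\le 1/\sqrt n$ for every $m\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) There are $K$ points outside the domain of $f$ and $K$ outside its
range. So an edge can be added to $f$ in $K^2$ ways, and deleted in $n-K$
ways. Counting the pairs of partial injections that differ by the addition
of one edge gives $\E K^2=\E(n-K)\le n$.

(2) List the elements of $[n]$ in any order $x_1\cdots x_n$, mark any set of
positions, and cut the list just before each mark. Read each piece that
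starts with a mark as a sequence. Read the unmarked initial piece
$x_1\cdots x_m$, which may be empty, as the permutation sending its $i$-th
smallest entry to $x_i$. For instance,
$4\,2\,\underline5\,1\,6\,\underline3$ gives the cycle $(2\;4)$ and the
sequences $5\to1\to6$ and $3$.

Each partial injection with $k$ sequences arises exactly $k!$ times, once
for each ordering of its sequences. Given $K=k$, we may therefore produce
$f$ from a uniform list with a uniform set of $k$ marked positions. If
$M=m<n$, then position $m+1$ is marked, which has conditional probability
$k/n$. Hence
$$\P(M=m)\le\frac{\E K}{n}\le\frac1{\sqrt n}.$$
The case $m=n$ follows, since $\P(M=n)=n!/I_n=\P(M=n-1)$.
\end{proof}

Once the sequences of $f$ are fixed, its permutation part is a uniform
permutation of the remaining points. So if a condition on cycle lengths
holds for a proportion $p_m$ of the permutations of $m$ points, then
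\begin{equation}\label{transfer}
\P(\text{the cycles of $f$ satisfy the condition})=\sum_{m\ge0}\P(M=m)\,p_m .
\end{equation}

\subsection{From partial injections to subgroups}

Let $\Gamma_n$ be the $A$-graph on $[n]$, with base vertex~1, formed by $r$
independent uniform partial injections. It was shown in \cite{BNW} that
$\Gamma_n$ is generically admissible. Two union bounds suffice for this. The
second follows the classical argument for transitivity of random
permutations, as in Dixon \cite{Dixon}.

\begin{proposition}\label{admissible}
The graph $\Gamma_n$ is admissible with probability $1-\O(n^{-1/2})$.
Conditioned on this event, it is the Stallings graph of a random subgroup
of size $n$.
\end{proposition}

\begin{proof}
Fix two letters $a\ne b$. A vertex of degree at most~1 lies outside three
of the following four sets: the domains and the ranges of $f_a$ and $f_b$.
Given $K$, the complements of the domain and of the range of a uniform
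partial injection are independent uniform $K$-subsets. By
Lemma~\ref{key}\,(1), such a vertex exists with probability at most
$$4n\cdot\frac{\E K^2}{n^2}\cdot\frac{\E K}{n}\le\frac4{\sqrt n}.$$

Counting marked lists shows that $u_n:=I_n/n!=\sum_k\binom nk/k!$. Thus $u_n$
increases with $n$, and $u_n\le\sum_k n^k/k!^2\le e^{2\sqrt n}$. If
$\Gamma_n$ is disconnected, then some set of $s$ vertices, $1\le s\le n/2$, is
joined to its complement by no $a$-edge and no $b$-edge. Since
$\binom ns\ge(n/s)^s\ge 2^{s-1}n/s$, this has probability at most
$$\sum_{1\le s\le n/2}\binom ns\Big(\frac{I_sI_{n-s}}{I_n}\Big)^2
\le\sum_{1\le s\le n/2}\frac{u_s^2}{\binom ns}
\le\frac1n\sum_{s\ge1}\frac{s\,e^{4\sqrt s}}{2^{s-1}}=\O\Big(\frac1n\Big).$$

Finally, an automorphism of a connected $A$-graph that fixes a vertex is
the identity. So every subgroup of size $n$ comes from the same number,
$(n-1)!$, of admissible graphs on $[n]$ based at~1.
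\end{proof}

\begin{remark}\label{balls}
Taking one $f_a$ to be an $n$-cycle and the others to be permutations gives
$(n-1)!\,n!^{r-1}$ admissible graphs. The number of subgroups of size $n$
thus lies between $n!^{r-1}$ and $I_n^r/(n-1)!\le n\,e^{2r\sqrt n}\,n!^{r-1}$.
So among the subgroups of size at most $n$, those of size at most $n/2$ form
a super-exponentially small proportion. The limits and orders of polynomial
decay below therefore hold also when sampling among subgroups of size at
most $n$, and super-exponential decay remains super-exponential.
\end{remark}

\section{Purity and malnormality}\label{sec:pure}

Recall that $H$ is \emph{pure} if it contains every element that has a
positive power in $H$, and \emph{malnormal} if $H\cap g\inv Hg=1$ for all
$g\notin H$. A malnormal subgroup is pure: if $g\ne1$ and $g^\ell\in H$ with
$\ell\ge1$, then $1\ne g^\ell\in H\cap g\inv Hg$.

\subsection{Both are negligible in the graph-based distribution}

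The following statement is \cite[Theorem~4.7 and Corollary~4.8]{BMNVW}.

\begin{theorem}\label{pure}
A random subgroup of $F_r$ of size $n$ is pure with probability at most
$(1+o(1))\,e^r\,n^{-r/2}$. The same bound holds for malnormality.
\end{theorem}

\begin{proof}
If the vertex $Hg$ lies on a cycle of $f_a$ of length $\ell\ge2$, then $H$
contains $(gag\inv)^\ell$ but not $gag\inv$. So if $H$ is pure, the
permutation part of every $f_a$ is an identity map. By \eqref{transfer} and
Lemma~\ref{key}, a uniform partial injection has this property with
probability
\begin{equation}\label{identity}
\sum_{m\ge0}\frac{\P(M=m)}{m!}\le\frac e{\sqrt n}.
\end{equation}
The $r$ independent partial injections of $\Gamma_n$ all have it with
probability at most $(e/\sqrt n)^r$. By Proposition~\ref{admissible},
conditioning on admissibility costs a factor $1+o(1)$.
\end{proof}

\begin{remark}
The theorem does not need the sharpness of \eqref{identity}, which is
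\cite[Proposition~4.9]{BMNVW}, but the same method proves it. In the double
count of Lemma~\ref{key}\,(1), weight each pair by the larger of its two
values of $K$. This gives $\E K^3=\E[(n-K)(K+1)]=n\,\E K$. By the
Cauchy--Schwarz inequality, $n-\E K=\E K^2\le\sqrt n\,\E K$, so
$\E K\ge\sqrt n-1$. Two given positions are both marked with probability at
most $\E K^2/n^2\le1/n$. Hence $\P(M=m)\ge(\sqrt n-1-m)/n$ for all $m$, and
the sum in \eqref{identity} is at least $e/\sqrt n-2e/n$.
\end{remark}

\subsection{Malnormality is super-exponentially negligible}\label{sec:malnormal}

Malnormality says that the subgroups $g\inv Hg$ attached to distinct cosets
$Hg$ meet trivially. After conjugation, a common non-trivial element may be
taken cyclically reduced. Fact~\ref{dictionary} thus gives the known
criterion (Kapovich and Myasnikov \cite{KM}, who also use the graph of pairs
below).

\begin{fact}\label{criterion}
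A subgroup $H$ is malnormal if and only if no cyclically reduced word $u\ne1$
labels closed paths at two distinct vertices of $\Gamma(H)$.
\end{fact}

The next theorem uses neither Lemma~\ref{key} nor the genericity of
admissibility.

\begin{theorem}\label{malnormal}
If $H$ is malnormal of size $n$, then $\Gamma(H)$ has at most $\sqrt r\,n+r$
edges. A random subgroup of size $n$ is malnormal with probability at most
$n^{-(r-\sqrt r)n}\,e^{\O(n)}$.
\end{theorem}

\begin{proof}
Form the $A$-graph on ordered pairs of distinct vertices of $\Gamma(H)$ in
which $a$ sends $(x,y)$ to $(f_a(x),f_a(y))$ when both are defined. A cycle
in the underlying undirected multigraph would spell a word forbidden by
Fact~\ref{criterion}, so this graph is a forest. If $\Gamma(H)$ has $e_a$
edges labeled $a$, comparing the numbers of edges and vertices of the forest
gives $\sum_a e_a(e_a-1)\le n(n-1)$. By the Cauchy--Schwarz inequality,
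$$\sum_a(e_a-1)\le\sum_a\sqrt{e_a(e_a-1)}\le\sqrt r\,n .$$

Choosing the $r$ domains and then the end of each edge, we see that at most
$2^{rn}n^{\sqrt r\,n+r}$ $A$-graphs on $[n]$ have so few edges. There are at
least $(n-1)!\,n!^{r-1}\ge(n/e)^{rn}/n$ admissible ones (Remark~\ref{balls}).
Dividing gives the result.
\end{proof}

\subsection{The contrast with the word-based distribution}

For completeness we include the other side of the comparison,
\cite[Theorem~4.3]{BMNVW}. This is the usual small cancellation argument
\cite{AO,Jitsukawa,BMNVW}, and nothing in it is new.

\begin{theorem}
Fix $k\ge1$ and draw $h_1,\dots,h_k$ independently and uniformly among the
reduced words of length at most $n$. Outside an event of exponentially small
probability, $H=\langle h_1,\dots,h_k\rangle$ is malnormal, and hence pure.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor n/7\rfloor$. Each $h_i$ is shorter than $6\ell$ with
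probability $\O((2r-1)^{-\ell})$, so we may fix the lengths, all at least
$6\ell$. Draw the letters one after another. Each takes a prescribed value
with conditional probability at most $1/(2r-1)$.

Consider two windows of length $\ell$ in the words $h_i$. If they are distinct
and spell the same word, or are disjoint and spell inverse words, then each
letter of the later window is prescribed by an earlier letter. Each of these
events has probability at most $(2r-1)^{-\ell}$. Overlapping windows never
spell inverse words, as their overlap would equal its own inverse. So, with
probability at least $1-2(kn)^2(2r-1)^{-\ell}$, no word of length $\ell$ occurs
twice in $h_1^{\pm1},\dots,h_k^{\pm1}$. Assume that this is the case.

Then $\Gamma(H)$ is the tree of prefixes of length at most $\ell$ of the
$h_i^{\pm1}$, with its $2k$ deepest vertices joined in pairs by disjoint arcs.
These arcs spell the middle parts of the $h_i$ and have length at least
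$4\ell$. Suppose that a cyclically reduced $u\ne1$ labels closed paths at
$x\ne y$, and read $uuu\cdots$ from $x$ and $y$ simultaneously. By injectivity
the two paths are never at the same vertex at the same time.

A reduced path makes at most $2\ell$ consecutive steps in the tree, so the
first path eventually makes $4\ell$ consecutive steps in one arc. During these
steps the second path passes through the tree at most once, so it makes
$\ell$ consecutive steps in one arc. The word read during those $\ell$ steps
occurs twice, a contradiction. Fact~\ref{criterion} concludes the proof.
\end{proof}

\section{A property that is neither generic nor negligible}\label{sec:intermediate}

We recover \cite[Theorem~5.1]{BMNVW}, together with an error term.

\begin{theorem}
A random subgroup of $F_r$ of size $n$ contains no conjugate of a letter with
probability $e^{-r}+\O(n^{-1/2})$.
\end{theorem}

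\begin{proof}
By Fact~\ref{dictionary}, the condition says that no $f_a$ has a fixed point.
By inclusion--exclusion, the proportion of permutations of $m$ points with no
fixed point is $\sum_{i\le m}(-1)^i/i!$, which is within $1/(m+1)!$ of $1/e$.
By \eqref{transfer} and Lemma~\ref{key},
$$\Big|\P(f\text{ has no fixed point})-\frac1e\Big|
\le\frac1{\sqrt n}\sum_{m\ge0}\frac1{(m+1)!}=\frac{e-1}{\sqrt n}.$$
Take the $r$-th power and apply Proposition~\ref{admissible}.
\end{proof}

\section{Groups presented by random graphs}\label{sec:presented}

The last result is \cite[Theorem~6.1]{BMNVW}, with a better rate.

\begin{theorem}\label{trivial}
For a random subgroup $H$ of size $n$, the group $\langle A\mid H\rangle$ is
trivial with probability $1-\O(n^{-1/4})$. Equivalently, with this
probability the normal closure of $H$ is $F_r$.
\end{theorem}

As in \cite{BMNVW}, we show that the cycle lengths of each $f_a$ generically
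have greatest common divisor~1, and we begin with permutations.

\subsection{Cycle lengths of permutations}

The bound $m^{1/p-1}$ in the next proof is well known
\cite[Lemma~2.1]{EFK}. We derive it from Feller's way of generating a random
permutation \cite{Feller}.

\begin{lemma}\label{gcd}
For $m\ge1$, let $q_m$ be the probability that the cycle lengths of a uniform
permutation of $[m]$ have a common prime divisor. Then $q_m=\O(m^{-1/2})$.
\end{lemma}

\begin{proof}
Reveal the permutation one image at a time, following a cycle until it closes
and then restarting at the least unvisited point. When $j+1$ images remain
available, exactly one of them closes the current cycle, and doing so leaves
$j$ points for the later cycles. So the cycle stays open with probability
$t_j=j/(j+1)$, whatever happened before.

A common prime divisor $p$ of the lengths must divide $m$. For such a $p$, all
lengths are multiples of $p$ exactly when no cycle closes at a step with
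$p\nmid j$. Since $t_1\cdots t_{m-1}=1/m$, this has probability $1/(mT)$, where
$T=t_pt_{2p}\cdots t_{m-p}$ (an empty product if $m=p$). The $t_j$ increase, so
$t_j^p\ge t_{j-p+1}\cdots t_j$, and hence $T^p\ge1/m$. The probability is
therefore at most $m^{1/p-1}$. As $m$ has at most $\log_2m$ prime divisors,
$q_m\le m^{-1/2}+m^{-2/3}\log_2m$.
\end{proof}

\subsection{Proof of Theorem~\ref{trivial}}

A cycle of $f_a$ of length $\ell$ puts a conjugate of $a^\ell$ in $H$, so
$a^\ell=1$ in $\langle A\mid H\rangle$. Thus $a=1$ in this group as soon as $f_a$
has cycles whose lengths have greatest common divisor~1. Put $q_0=1$. By
\eqref{transfer} and Lemmas~\ref{key} and~\ref{gcd}, a uniform partial
injection fails this condition with probability
$$\sum_{m\ge0}\P(M=m)\,q_m
\le\frac1{\sqrt n}\sum_{m\le\sqrt n}q_m+\sup_{m>\sqrt n}q_m=\O(n^{-1/4}).$$
Sum over the $r$ letters and apply Proposition~\ref{admissible}.\qed

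\end{document}
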